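# A pointwise proof of strong hypercontractivity for nonlocal operators of order $0^+$

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Pablo, Lee, Quirós and Ruiz-Cases proved that symmetric jump operators with kernel comparable to $|x-y|^{-N}$ near the diagonal are strongly hypercontractive but not supercontractive. We give a short elementary proof. The required family of logarithmic Sobolev inequalities follows, with the optimal energy coefficient, from one application of Jensen's inequality to the layer-cake formula. The negative statement follows by testing on small balls. A few more lines show that solutions become bounded after the optimal waiting time, which those authors obtained only for translation-invariant kernels.

## 1. Introduction

### Setting

Let $J\ge0$ be symmetric and measurable on $\mathbb R^N\times\mathbb R^N$, and assume the Lévy condition
$$\sup_x\int\min\{1,|x-y|^2\}\,J(x,y)\,dy<\infty .$$
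The Dirichlet form
$$\mathcal E(f,g)=\frac12\iint (f(x)-f(y))(g(x)-g(y))\,J(x,y)\,dx\,dy,$$
with domain $H=\{f\in L^2:\mathcal E(f,f)<\infty\}$, defines a self-adjoint operator $\mathcal L\ge0$. The semigroup $P_t=e^{-t\mathcal L}$ solves $\partial_tu+\mathcal Lu=0$. As for every Dirichlet form, $P_t$ preserves positivity and is a contraction on each $L^p$ [3, §§1.3–1.4]. We write
$$\operatorname{Ent}(g)=\int g\log\frac{g}{\|g\|_1},\qquad \mathcal E_p(f)=\mathcal E(|f|^{p-2}f,f)\in[0,\infty].$$

The semigroup is *strongly $p$-hypercontractive* if $\|P_t\|_{p\to q(t)}<\infty$ for a nondecreasing function $q(t)$ that starts at $p$ and tends to infinity in finite time. It is *supercontractive* if $\|P_t\|_{2\to q}<\infty$ for all $t>0$ and $2\le q<\infty$.

The model operator $\log(I-\Delta)$ has kernel $J_{\log}(x-y)$, where
$$J_{\log}(z)=\int_0^\infty(4\pi s)^{-N/2}e^{-|z|^2/4s}\,e^{-s}\,\frac{ds}s. \tag{1}$$
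Let $v$ be the volume of the unit ball, $\gamma$ Euler's constant and $\psi=\Gamma'/\Gamma$. Put
$$\kappa_N=\frac N2\big(\gamma-\psi(N/2)-\log4\big)-\log v,\qquad K_p=p-\log p-1+\frac2p .$$

### Results

**Theorem 1.** *Suppose that $J(x,y)\ge J_{\log}(x-y)$ for $|x-y|<1$. Let $\tau=\int_{|z|\ge1}J_{\log}$, or let $\tau=0$ if the bound holds for all $x,y$. Put $D=N/2$ and $\kappa=\kappa_N+\frac N2\tau$.*

*(a) For $p\ge2$ and $f\in L^p$ with $\mathcal E_p(f)<\infty$,*
$$\operatorname{Ent}(|f|^p)\le (K_p+\kappa)\|f\|_p^p+D\,\mathcal E_p(f).$$

*(b) For $1<p\le q<\infty$ and $t\ge D(1/p-1/q)$,*
$$\|P_t\|_{p\to q}\le\frac{q-1}{p-1}\,e^{\kappa(1/p-1/q)}.$$

*(c) For $1\le p<\infty$ and $t>D/p$, we have $\|P_t\|_{p\to\infty}<\infty$.*

By (b), the semigroup is strongly $p$-hypercontractive for every $p>1$, with $q(t)=Np/(N-2pt)$. At time $N/(2p)$ it maps $L^p$ into every $L^q$ with $p\le q<\infty$.

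**Theorem 2.** *Suppose that for some $D,\delta>0$ we have $J(x,y)\le (Dv|x-y|^N)^{-1}$ whenever $|x-y|<\delta$. Then $\|P_t\|_{p\to q}=\infty$ for $1\le p<q\le\infty$ and $t<D(1/p-1/q)$. In particular, the semigroup is neither supercontractive nor ultracontractive.*

Dropping $e^{-s}$ in (1) gives $J_{\log}(z)\le(\frac N2v|z|^N)^{-1}$. So Theorem 2 shows that the time thresholds in Theorem 1 cannot be lowered.

### Previous work

Theorem 1(a), strong hypercontractivity with these times, and the failure of supercontractivity are due to de Pablo, Lee, Quirós and Ruiz-Cases [1, Corollary 4.8, Theorems 5.1 and 5.4]. Section 7 compares the constants. Theirs is the only proof I know. Its positive part has five steps:

1. Compute a weak Lebesgue norm of the kernel of $(I-\Delta)^{-t}$.
2. Apply the Hardy–Littlewood–Sobolev inequality, with constants from [6, 7] that are precise enough to give operator norms at most $1+O(t)$.
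3. Differentiate these bounds at $t=0$, using the converse half of Gross's theorem.
4. Transfer the resulting inequalities from $\log(I-\Delta)$ to $\mathcal L$.
5. Integrate them by Gross's method [2] and use duality.

The negative part uses a characterization of supercontractivity, obtained by Stein interpolation, and the optimality of the embeddings of Bessel potential spaces.

Earlier, Brändle and de Pablo [12] identified $|z|^{-N}$ as the threshold for ultracontractivity among translation-invariant kernels. Beckner [5] proved the sharp $p=2$ logarithmic Sobolev inequality for $\log(-\Delta)$. A related inequality for the energy of the logarithmic $p$-Laplacian is recorded in [13, Theorem 5.1].

### What is new

We replace steps 1–4 by a pointwise estimate proved directly for $J$. It needs no heat kernel, Fourier transform, Sobolev-type inequality or interpolation. Step 5 is a short computation, which we include. The negative part becomes a test on one function. Sections 2–5 contain the whole proof.

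To my knowledge, Theorem 1(c) and the time threshold in Theorem 2 are new for kernels that are not translation invariant. Whether solutions become bounded under the hypothesis of Theorem 1 is left open in [1, §7].

We use three known ideas. Comparing the complement of a set with the complement of a ball comes from Savin and Valdinoci's proof of the fractional Sobolev inequality [8], [9, §6], which Foghem extended to general kernels [10]. Bounding $f(x)$ by the energy density at $x$ is in the spirit of Brezis's proof of the same inequality [11, Proposition 15.5]. Reaching $L^\infty$ by letting the energy coefficient depend on the exponent is due to Davies and Simon [4].

## 2. An inequality for sets

The proof of Theorem 1 uses the lower bound on $J$ only through the following property, and it works for any $D>0$ and $\kappa\in\mathbb R$:
$$|E|\ \ge\ \exp\Big(-\kappa-D\int_{E^c}J(x,y)\,dy\Big)\qquad\text{for all $x$ and all measurable $E$.}\tag{S}$$

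**Lemma 3.** *Under the hypothesis of Theorem 1, (S) holds with the stated $D$ and $\kappa$.*

*Proof.* We may assume $0<|E|<\infty$, since the case $|E|=0$ follows by enlarging $E$. Let $B$ be the ball with centre $x$ and $|B|=|E|$, and let $r$ be its radius. If $k\ge0$ is radial and nonincreasing, then
$$\int_{E^c}k(x-y)\,dy\ge\int_{|z|>r}k(z)\,dz. \tag{2}$$
Indeed, $B\setminus E$ and $E\setminus B$ have equal measure, and $k(x-\cdot)$ is at least as large on the first set as on the second.

Under the Gaussian density in (1), the variable $T=|z|^2/4s$ has the Gamma distribution with shape $N/2$, so $\mathbb E\log T=\psi(N/2)$. For $b>0$ we have
$$\int_b^\infty e^{-s}\frac{ds}s=-\gamma-\log b+\int_0^b(1-e^{-s})\frac{ds}s\ge-\gamma-\log b .$$
Hence, by Tonelli's theorem,
$$\frac N2\int_{|z|>r}J_{\log}=\frac N2\,\mathbb E\int_{r^2/4T}^\infty e^{-s}\frac{ds}s\ \ge\ \frac N2\Big(\psi(N/2)-\gamma-\log\frac{r^2}4\Big)=-\kappa_N-\log|E| .$$
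Finally, $\int_{E^c}J(x,y)\,dy\ge\int_{E^c}J_{\log}(x-y)\,dy-\tau$. Applying (2) with $k=J_{\log}$ gives (S). ∎

## 3. Proof of Theorem 1(a)

Replacing $f$ by $|f|$ does not increase $\mathcal E_p(f)$. By homogeneity we may therefore assume $f\ge0$ and $\|f\|_p=1$. Put
$$\phi(s)=(1-s)(1-s^{p-1}),\qquad w(s)=-\phi'(s)=1+(p-1)s^{p-2}-ps^{p-1}.$$
Then $\phi(0)=1$, $\phi(1)=0$, and $w$ is a positive probability density on $(0,1)$. By the symmetry of $J$,
$$\mathcal E_p(f)=\int_{\{f>0\}} f(x)^p\,G(x)\,dx,\qquad G(x):=\int_{\{f\le f(x)\}}\phi\Big(\frac{f(y)}{f(x)}\Big)J(x,y)\,dy. \tag{3}$$
It suffices to prove the pointwise bound
$$\log f(x)^p\le K_p+\kappa+D\,G(x). \tag{4}$$
Multiplying (4) by $f(x)^p$ and integrating gives (a). It also shows that the entropy is well defined in $[-\infty,\infty)$.

Fix $x$ with $a=f(x)>0$ and $G(x)<\infty$, and let
$$I(s)=\int_{\{f\le sa\}}J(x,y)\,dy .$$
Since $\phi(\sigma)=\int_\sigma^1w$, Tonelli's theorem gives $G(x)=\int_0^1I(s)w(s)\,ds$. We now use in turn the layer-cake formula, (S), and Jensen's inequality for the probability measure $w\,ds$:
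$$\begin{aligned}
1=\int f^p&\ge a^p\int_0^1ps^{p-1}\,|\{f>sa\}|\,ds\\
&\ge a^p\int_0^1\frac{ps^{p-1}}{w(s)}\,e^{-\kappa-DI(s)}\,w(s)\,ds\\
&\ge a^p\exp\Big(-\kappa-DG(x)-\int_0^1w\log\frac{w}{ps^{p-1}}\,ds\Big).
\end{aligned}$$

This is (4), provided the last integral is at most $K_p$. Direct integration gives
$$\int_0^1 w\log\frac1{ps^{p-1}}\,ds=p-\log p-1+\frac1p ,$$
and $\log w\le w-1$ gives
$$\int_0^1w\log w\,ds\le\int_0^1(w-1)^2\,ds=\frac{p-1}{(2p-1)(2p-3)}\le\frac1p .$$
The two bounds add up to $K_p$. ∎

## 4. Proof of Theorem 1(b)

**Lemma 4** (Gross [2]). *Let $2\le p<q<\infty$, and let $c$ and $d$ be continuous on $[p,q]$, with $d>0$. Suppose that*
$$\operatorname{Ent}(f^r)\le c(r)\|f\|_r^r+d(r)\,\mathcal E_r(f)$$
*for all $r\in[p,q]$ and all bounded $f\ge0$ in $H$. Then*
$$\|P_t\|_{p\to q}\le\exp\int_p^q\frac{c(r)}{r^2}\,dr\qquad\text{for }t\ge\int_p^q\frac{d(r)}{r^2}\,dr .$$

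*Proof.* By positivity and density, it suffices to consider $u(t)=P_tu_0$ with $0\le u_0\in L^1\cap L^\infty$ and $u_0\ne0$. Then $0\le u\le\|u_0\|_\infty$. By the spectral theorem, the curve $u(t)\in L^2$ is nonzero and continuous for $t\ge0$. For $t>0$ it is $C^1$, with $u'=-\mathcal Lu$.

On $[0,\|u_0\|_\infty]$, the functions $s^{r-1}$ (for $r\ge2$) and $s^{r-1}\log s$ (for $r>2$) vanish at $0$ and are Lipschitz, locally uniformly in $r$. Hence $u^{r-1}\in H$ for $t>0$. Also, by Taylor's formula and dominated convergence, $F(t,r)=\int u(t)^r$ is continuous on $[0,\infty)\times[2,\infty)$ and $C^1$ in the interior, with
$$\partial_tF=-r\,\mathcal E_r(u),\qquad \partial_rF=\int u^r\log u .$$
Let $t(r)=\int_p^r d(\rho)\rho^{-2}\,d\rho$. For $p<r<q$ and $u=u(t(r))$, we obtain
$$\frac d{dr}\log\|u\|_r=\frac{\operatorname{Ent}(u^r)-d(r)\,\mathcal E_r(u)}{r^2\|u\|_r^r}\le\frac{c(r)}{r^2}.$$
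Integrating from $p$ to $q$ proves the bound at time $t(q)$. Later times follow by contractivity. ∎

For $p\ge2$, apply the lemma with $d(r)=D$ and $c(r)=r+\kappa\ge K_r+\kappa$. For $t\ge D(1/p-1/q)$ this gives
$$\|P_t\|_{p\to q}\le\frac qp\,e^{\kappa(1/p-1/q)}\le\frac{q-1}{p-1}\,e^{\kappa(1/p-1/q)} .$$

For $q\le2$, use $\|P_t\|_{p\to q}=\|P_t\|_{q'\to p'}$. Both $1/p-1/q$ and $(q-1)/(p-1)$ are unchanged when $(p,q)$ is replaced by $(q',p')$.

For $p<2<q$, compose the bounds for $L^p\to L^2$ and $L^2\to L^q$. The times add and the constants multiply. ∎

## 5. Proof of Theorem 2

Let $B$ be a ball of radius $r<\delta$. A point $x\in B$ with $x+z\notin B$ lies within distance $|z|$ of $\partial B$. The set of such points therefore has measure at most $|B|\min\{1,N|z|/r\}$. Since $\mathcal E(1_B,1_B)=\int_B\int_{B^c}J$, we get
$$\begin{aligned}
\frac{\mathcal E(1_B,1_B)}{|B|}&\le\int_{|z|<\delta}\frac{\min\{1,N|z|/r\}}{Dv|z|^N}\,dz+\sup_x\int_{|x-y|\ge\delta}J(x,y)\,dy\\
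&\le\frac1D\log\frac1{|B|}+M,
\end{aligned}$$
where $M$ does not depend on $r$. Hölder's inequality, followed by Jensen's inequality for the spectral measure of $|B|^{-1/2}1_B$, gives
$$\|P_t\|_{p\to q}\,|B|^{1/p-1/q}\ \ge\ \frac{\langle P_t1_B,1_B\rangle}{|B|}\ \ge\ \exp\Big(-t\,\frac{\mathcal E(1_B,1_B)}{|B|}\Big)\ \ge\ e^{-Mt}\,|B|^{t/D}.$$
If $t/D<1/p-1/q$, letting $r\to0$ shows that $\|P_t\|_{p\to q}=\infty$. ∎

## 6. Boundedness: proof of Theorem 1(c)

Return to Section 3 and use the single level $s=e^{-1/\sqrt p}$ instead of averaging over levels. For $p\ge2$ we have $(p-1)/\sqrt p\ge1/\sqrt2>\log2$, so
$$\phi(s)=\big(1-e^{-1/\sqrt p}\big)\big(1-e^{-(p-1)/\sqrt p}\big)\ge\frac1{4\sqrt p}.$$
Since $\phi$ decreases, $G(x)\ge\phi(s)I(s)$. Chebyshev's inequality and (S) give
$$1\ge(sa)^p\,|\{f>sa\}|\ge a^p\exp\big(-\sqrt p-\kappa-4D\sqrt p\,G(x)\big).$$
Taking logarithms and integrating against $f^p$, we obtain
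$$\operatorname{Ent}(f^p)\le(\sqrt p+\kappa)\|f\|_p^p+4D\sqrt p\;\mathcal E_p(f)\qquad(p\ge2).$$

For this family, both integrals in Lemma 4 converge at infinity. Letting the target exponent tend to infinity gives
$$\|P_{8D/\sqrt q}\|_{q\to\infty}\le\exp\big(2/\sqrt q+\kappa/q\big)\qquad(q\ge2). \tag{5}$$

If $p>1$ and $t>D/p$, choose $q\ge\max\{p,2\}$ so large that $D/p+8D/\sqrt q\le t$, and compose (b) with (5). If $p=1$ and $t>D$, duality gives $\|P_t\|_{1\to\infty}\le\|P_{t/2}\|_{2\to\infty}^2<\infty$. ∎

The integrability statements in the trichotomy of [1, Theorem 6.7] now follow without translation invariance.

**Corollary 5.** *Suppose that $v|x-y|^NJ(x,y)\to\lambda\in[0,\infty]$ uniformly as $|x-y|\to0$. Let $t>0$ and $1\le p<q\le\infty$. Then $P_t:L^p\to L^q$ is bounded if $\lambda t>1/p-1/q$ and unbounded if $\lambda t<1/p-1/q$.*

Thus the gain of integrability is instantaneous for $\lambda=\infty$, gradual for $0<\lambda<\infty$, and absent for $\lambda=0$.

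*Proof.* Choose $D$ so that $1/D$ lies strictly between $\lambda$ and $(1/p-1/q)/t$. In the second case, Theorem 2 applies.

In the first case, $J(x,y)\ge k(x-y)$ for $k(z)=(Dv|z|^N)^{-1}1_{\{|z|<\delta\}}$ and some $\delta>0$. Since $D\int_{|z|>r}k\ge N\log(\delta/r)$, inequality (2) gives (S) with $\kappa=-\log(v\delta^N)$. Hence (b) and (c) hold with these constants. They give the claim, using duality when $p=1$ and $q<\infty$. ∎

## 7. Comparison with the constants in [1]

Nothing above depends on this section.

**The family of constants.** In [1] the energy coefficient is also $N/2$, and the other constant is $C(p)=\frac N2A_p'(0)=p-\log p+O(1)$. The formula at the end of the proof of [1, Corollary 4.8] simplifies to
$$C(p)=\kappa_N+\frac{N\gamma}2+p-\log p-1+\frac1{p-1}+\frac{\log(p-1)}p .$$
Since $\log(p-1)\ge1-\frac1{p-1}$, the last two terms add up to at least $2/p$. So our constant $K_p+\kappa_N$ is smaller than this $C(p)$ for every $p\ge2$.

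**The exponent $p=2$.** For this one exponent, [1] also gives the better value
$$\beta_N=\log\frac{\Gamma(N)}{\Gamma(N/2)}-N\psi(N/2)-\frac N2\log4\pi ,$$
obtained by quoting Lieb's sharp constant [6]. Our elementary argument does not produce this number, so we too must quote it. Beckner's inequality [5] states that, for Schwartz functions and the unitary Fourier transform with kernel $(2\pi)^{-N/2}e^{-ix\cdot\xi}$,
$$\operatorname{Ent}(f^2)\le\beta_N\|f\|_2^2+\frac N2\int\log|\xi|^2\,|\hat f(\xi)|^2\,d\xi ,$$
and that $\beta_N$ is optimal.

The last integral is at most $\mathcal E_{\log}(f,f)$, the energy of $\log(I-\Delta)$. The resulting inequality extends to $f\in L^1\cap L^2$ of finite energy by density and Fatou's lemma, since $|f|+f^2\log f^2\ge0$. Under the hypothesis of Theorem 1, the bound $(a-b)^2\le a^2+b^2$ for $a,b\ge0$, applied to jumps of length at least $1$, gives
$$\mathcal E_{\log}(|f|,|f|)\le\mathcal E(f,f)+\tau\|f\|_2^2 .$$
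So for $p=2$ and $f\in L^1\cap H$, one may replace $K_2+\kappa_N$ by $\beta_N$ in Theorem 1(a).

**The tail term.** The statement of [1, Theorem 5.1] prints $\tau$ where we have $\frac N2\tau$. Its proof yields $\frac N2\tau$, because the tail estimate is multiplied by the energy coefficient.

The factor is needed with $\beta_N$. For the kernel $J_{\log}1_{\{|z|<1\}}$ and $f$ supported in a small ball, $\mathcal E(f,f)=\mathcal E_{\log}(f,f)-\tau\|f\|_2^2$. Concentrating dilations and the optimality of $\beta_N$ then show that the constant at $p=2$ is at least $\beta_N+\frac N2\tau$.

## References

1. A. de Pablo, D. Lee, F. Quirós, J. Ruiz-Cases, *Gradual smoothing: strong hypercontractivity and logarithmic Sobolev inequalities*, arXiv:2602.19650 (2026).
2. L. Gross, *Logarithmic Sobolev inequalities*, Amer. J. Math. 97 (1975), 1061–1083.
3. E. B. Davies, *Heat Kernels and Spectral Theory*, Cambridge University Press, 1989.
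4. E. B. Davies, B. Simon, *Ultracontractivity and the heat kernel for Schrödinger operators and Dirichlet Laplacians*, J. Funct. Anal. 59 (1984), 335–395.
5. W. Beckner, *Pitt's inequality and the uncertainty principle*, Proc. Amer. Math. Soc. 123 (1995), 1897–1905.
6. E. H. Lieb, *Sharp constants in the Hardy–Littlewood–Sobolev and related inequalities*, Ann. of Math. 118 (1983), 349–374.
7. E. H. Lieb, M. Loss, *Analysis*, 2nd ed., American Mathematical Society, 2001.
8. O. Savin, E. Valdinoci, *Density estimates for a nonlocal variational model via the Sobolev inequality*, arXiv:1103.6205 (2011).
9. E. Di Nezza, G. Palatucci, E. Valdinoci, *Hitchhiker's guide to the fractional Sobolev spaces*, Bull. Sci. Math. 136 (2012), 521–573.
10. G. Foghem, *Nonlocal Gagliardo–Nirenberg–Sobolev type inequality*, arXiv:2105.07989 (2021).
11. A. C. Ponce, *Elliptic PDEs, Measures and Capacities*, European Mathematical Society, 2016.
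12. C. Brändle, A. de Pablo, *Nonlocal heat equations: regularizing effect, decay estimates and Nash inequalities*, Commun. Pure Appl. Anal. 17 (2018), 1161–1178.
13. R. Arora, H. Hajaiej, K. Perera, *Nonlocal Dirichlet problems involving the logarithmic $p$-Laplacian*, arXiv:2512.21959 (2025).
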